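\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{On Braid Words and Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\bproof}{\par\noindent$\vdash$\ }
\newcommand{\eproof}{\hspace*{\fill}$\dashv$\par\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{case}{Case}[lemma]
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{B_\infty}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\maketitle

Let $\A_I$ denote the free algebra on letters $x_i$ ($i\in I$) for the
left-distributive law $a(bc)=(ab)(ac)$. We use $\A_n$ and $\A_\omega$ when
there are $n$ or countably many letters, and $\A$ when there is one. The
relation $P<_LQ$ means that $Q$ is obtained from $P$ by one or more
multiplications on the right, and $P\le_LQ$ allows equality as well.

R.~Laver (\cite{lav}) used a large cardinal to show that $<_L$ is irreflexive
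and to realize $\A$ by elementary embeddings. P.~Dehornoy (\cite{deh:bg})
proved irreflexivity in ZFC by means of a left-distributive bracket on the
infinite braid group $\B$, and D.~Larue (\cite{lar}) gave a short proof that
needs no extension of that group. The outcome is that any one braid generates
a copy of $\A$ under the bracket.

For two or more letters the known realizations need more room. Larue
(\cite{lar:th}) and Dehornoy (\cite{deh:ch}) obtain them by adjoining new
generators to $\B$. A.~Brooke-Taylor, S.~Cramer and S.~Miller Edwards
(\cite{bcm}) realize $\A_2$ by elementary embeddings, under large cardinal
hypotheses; see \cite{chmt} for a recent account. Whether $\B$ itself contains
a copy of $\A_2$ is one of the open questions of Dehornoy's survey
\cite{deh:sh}, and we know of no later answer.

We show that it does. The braids $\sigma_1^{-1}$ and $\sigma_1^{3}$ freely
generate $\A_2$, and the braids $\sigma_1^{4n-1}$ ($n\in\Z$) freely generate
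$\A_\omega$. This is the largest possible rank, since $\B$ is countable, and
the generators have the fewest possible strands, namely two. We also show that
an arbitrary sequence of braids can be made free by adding one strand to each
of its terms. We do not determine all the free sets of powers of $\sigma_1$.
The last section gives two obstructions and says what remains open.

\section{The clash proposition implies freeness}

We begin with the bracket, and with what is known about comparing elements
of~$\A_I$.

\begin{definition}
The group $\B$ has generators $\sigma_1,\sigma_2,\ldots$ and relations
$\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$ and
$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$. Its identity
is $\varepsilon$, and $s$ is the endomorphism with
$s(\sigma_i)=\sigma_{i+1}$. The Dehornoy bracket is
\[p[q]=p\,s(q)\,\sigma_1\,s(p)^{-1}.\]
\end{definition}

The bracket is left distributive (\cite{deh:bg,lar}). More precisely,
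\begin{equation}\label{ld}
p[q[r]]=p[q][p[r]]=b\,s^2(r)\,\sigma_2\sigma_1\,s(b)^{-1},
\quad\mbox{where }b=p\,s(q).
\end{equation}

\begin{definition}
A braid is $\sigma_1$-positive if some word representing it contains
$\sigma_1$ and does not contain $\sigma_1^{-1}$. Write $p\prec q$ if
$p^{-1}q$ is $\sigma_1$-positive.
\end{definition}

The $\sigma_1$-proposition of \cite{deh:bg,lar} says that $p\prec q$ implies
$p\ne q$. The following properties of $\prec$ are also standard.

\begin{lemma}\label{order}
The relation $\prec$ is transitive, and $p\prec p[q]$ for all $p,q$. If
$q\prec r$ then $p[q]\prec p[r]$.
\end{lemma}

\bproof
The first two assertions are immediate from the definitions. For the third,
choose $n$ such that $q^{-1}r$ is a word in
$\sigma_1^{\pm1},\ldots,\sigma_{n-1}^{\pm1}$, and put
$\delta=\sigma_2\cdots\sigma_n$. For $i<n$ we have
$(\sigma_1\delta)\sigma_i=\sigma_{i+1}(\sigma_1\delta)$. Hence
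$\sigma_1^{-1}s(q^{-1}r)\sigma_1=\delta\,q^{-1}r\,\delta^{-1}$, and
\[p[q]^{-1}p[r]=s(p)\,\delta\,(q^{-1}r)\,\delta^{-1}s(p)^{-1}\]
is $\sigma_1$-positive.
\eproof

\begin{definition}
Given braids $(y_i)_{i\in I}$, let
$\chi:\A_I\to\langle\B,[\,]\rangle$ be the homomorphism with
$\chi(x_i)=y_i$. The family is free if $\chi$ is injective.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
For every integer $m\ge2$, the family $(\sigma_1^{2mn-1})_{n\in\Z}$ is free.
In particular $\A_\omega$, and with it every $\A_n$, embeds in
$\langle\B,[\,]\rangle$.
\end{theorem}

With several letters $<_L$ is no longer a linear order, so irreflexivity alone
does not give freeness. Dehornoy identified the one further possibility. For a
finite sequence $\vec E=(E_1,\ldots,E_k)$ in $\A_I$, write $\vec Ex_i$ for
$E_1(E_2(\ldots(E_kx_i)\ldots))$. When $k=0$ this is $x_i$.

\begin{definition}
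Elements $P,Q$ of $\A_I$ clash if $\vec Ex_i\le_LP$ and $\vec Ex_j\le_LQ$ for
some $\vec E$ and some $i\ne j$.
\end{definition}

\begin{theorem}\label{quad}
(Dehornoy, \cite[Chapter V]{deh:book}; see also \cite[\S2.2]{chmt}) For all
$P,Q\in\A_I$, either $P=Q$, or $P<_LQ$, or $Q<_LP$, or $P$ and $Q$ clash.
\end{theorem}

The case of infinite $I$ follows from the finite case, since $P$ and $Q$
involve finitely many letters.

\begin{lemma}\label{crit}
A family of braids is free provided that $\chi(P)\ne\chi(Q)$ whenever $P$ and
$Q$ clash.
\end{lemma}

\bproof
If $P<_LQ$ then $\chi(P)\prec\chi(Q)$ by lemma \ref{order}, so
$\chi(P)\ne\chi(Q)$ by the $\sigma_1$-proposition. The case $Q<_LP$ is
symmetric. Now apply theorem \ref{quad}.
\eproof

Theorem \ref{main} is therefore a consequence of the next statement.

\begin{theorem}\label{clash}
(The clash proposition) Let $m\ge2$, and let $\chi(x_n)=\sigma_1^{2mn-1}$ for
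$n\in\Z$. If $P$ and $Q$ clash, then $\chi(P)\ne\chi(Q)$.
\end{theorem}

Motivation: In Dehornoy's charged braids (\cite{deh:ch}) the letters are told
apart by integer charges placed on the strands. We let an ordinary strand
record the charge. Every braid generated by odd powers of $\sigma_1$ has a
distinguished strand, and erasing it turns all the generators into
$\varepsilon$. The path of the erased strand among the others remembers the
exponents. We count its windings in a free product of cyclic groups. Each
occurrence of a letter then contributes at a definite place, and a
multiplication on the right disturbs only places that come later in the order
$\prec$. So the first disagreement between two words is never erased.

\section{Proof of the clash proposition}

As in \cite{lar}, we use Artin's action on a free group (see \cite{bir}), but
we write it on the left. The lemmas are stated for slightly more general
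generators than theorem \ref{clash} needs, so that they can be used again in
the next section. Fix $m\ge2$.

\begin{definition}
$F$ is the free group on $g_1,g_2,\ldots$, and $\B$ acts on $F$ by
\[\sigma_i(g_i)=g_ig_{i+1}g_i^{-1},\qquad\sigma_i(g_{i+1})=g_i,\qquad
\sigma_i(g_j)=g_j\ \mbox{ for }j\ne i,i+1.\]
Let $\tau$ be the endomorphism of $F$ with $\tau(g_i)=g_{i+1}$. For $p\in\B$
and $f\in F$ put
\[w_p=p(g_1),\qquad J_p(f)=p(\tau(f)),\qquad
\Psi_p(f)=w_p\,J_p(f)\,w_p^{-1}.\]
\end{definition}

Note that $s(p)$ fixes $g_1$, that $s(p)\circ\tau=\tau\circ p$, and that
$\sigma_1\circ\tau^2=\tau^2$. Since $p$ is an automorphism, $F$ is generated by
$w_p$ together with $J_p(F)$.

\begin{lemma}\label{ids}
For all $p,q\in\B$,
\[w_{p[q]}=\Psi_p(w_q),\qquad J_{p[q]}(w_p)=w_p,\qquad
J_{p[q]}\circ J_p=J_p\circ J_q.\]
\end{lemma}

\bproof
We have $p[q]\,s(p)=p\,s(q)\,\sigma_1$. Applying both sides to $g_1$ gives the
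first identity, applying them to $g_2$ gives the second, and applying them to
$\tau^2(f)$ gives the third.
\eproof

\begin{definition}
$\Lambda$ is the normal subgroup of $F$ generated by the $g_i^m$, and
$\Gamma=F/\Lambda$. A bar denotes the image in $\Gamma$. Let $R$ be the set of
all conjugates of the $\bar g_i$ in $\Gamma$, and let $M$ be the free abelian
group with basis $R$.
\end{definition}

Thus $\Gamma$ is a free product of cyclic groups of order $m$. Braids and the
maps $\Psi_p$ send conjugates of generators to conjugates of generators. So
they preserve $\Lambda$, act on $\Gamma$, and map $R$ into $R$. We extend
$\Psi_p$ linearly to $M$.

The next lemma is the $\sigma_1$-proposition for $\Gamma$. It is known: the
adaptation of Larue's first-letter argument to free products of cyclic groups
is due to Crisp and Paris, after Shpilrain (see \cite{bd}). We include the
proof.

\begin{lemma}\label{modm}
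If $p\prec q$ then $\bar w_p\ne\bar w_q$.
\end{lemma}

\bproof
Let $U$ be the set of elements of $\Gamma$ whose normal form has at least two
syllables, the first being a power of $\bar g_1$. We claim that
$\sigma(U)\subseteq U$ whenever $\sigma$ is one of the $\sigma_i^{\pm1}$ other
than $\sigma_1^{-1}$.

\begin{case}
$\sigma=\sigma_i^{\pm1}$ with $i>1$.
\end{case}

Here $\sigma$ fixes $\bar g_1$ and restricts to an automorphism of the
complementary free factor $\langle\bar g_2,\bar g_3,\ldots\rangle$. The claim
follows.

\begin{case}
$\sigma=\sigma_1$.
\end{case}

Put $H=\langle\bar g_1,\bar g_2\rangle$ and
$K=\langle\bar g_3,\bar g_4,\ldots\rangle$, so that $\Gamma=H*K$. Write
$f\in U$ as $hf'$, where $h\in H$ begins with a power of $\bar g_1$, and $f'$ is
trivial or begins with a syllable from $K$. Since $\sigma_1$ is an automorphism
of $H$ and the identity on $K$, the element $\sigma_1(f')$ is also trivial or
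begins with a syllable from $K$. Moreover
$\sigma_1(h)=\bar g_1\,\theta(h)\,\bar g_1^{-1}$, where $\theta$ exchanges
$\bar g_1$ and $\bar g_2$. The first syllable of $\theta(h)$ is a power of
$\bar g_2$, and it survives multiplication on the right by $\bar g_1^{-1}$. So
$\sigma_1(h)$, and therefore $\sigma_1(f)$, begins with $\bar g_1$ followed by
a power of $\bar g_2$. This proves the claim.

Now write $p^{-1}q=r_1\sigma_1r_2$, with no $\sigma_1^{-1}$ in $r_1$ and no
$\sigma_1^{\pm1}$ in $r_2$. Then
$p^{-1}q(\bar g_1)=r_1(\bar g_1\bar g_2\bar g_1^{-1})$ lies in $U$, while
$\bar g_1$ does not. Applying $p$ gives $\bar w_q\ne\bar w_p$.
\eproof

We next describe the erasing of a strand in terms of $F$. Let $\kappa$ be the
endomorphism of $F$ with $\kappa(g_1)=1$ and $\kappa(g_{i+1})=g_i$.

\begin{definition}\label{over}
A braid $y$ lies over the braid $p$ with twist $d\in F$ if
\begin{enumerate}
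\item $\kappa(w_y)=w_p$ and $\kappa\circ J_y=J_p\circ\kappa$;
\item $J_y(g_1)=h^{-1}g_1h$ for some $h\in F$ with $\kappa(h)=d\,w_p$.
\end{enumerate}
\end{definition}

The twist is determined by $y$ alone. Indeed, the centralizer of $g_1$ in $F$
is $\langle g_1\rangle$, so $y$ determines $\kappa(h)$, and
$d=\kappa(h)\,\kappa(w_y)^{-1}$.

\begin{lemma}\label{gen}
For $p\in\B$ and $t\in\Z$, the braid $y=s(p)\,\sigma_1^{2t-1}$ lies over $p$
with twist $w_p^{-t}$.
\end{lemma}

\bproof
The braid $\sigma_1^2$ acts on $\langle g_1,g_2\rangle$ as conjugation by
$g_1g_2$. Also $\sigma_1^{-1}(g_1)=g_2$ and $\sigma_1(g_2)=g_1$. So, putting
$c=s(p)(g_1g_2)=g_1\tau(w_p)$, we find
\[w_y=c^t\,\tau(w_p)\,c^{-t},\qquad J_y(g_1)=c^{t-1}g_1c^{1-t},\]
and $J_y(g_i)=\tau(p(g_i))$ for $i\ge2$. Now $\kappa\circ\tau$ is the identity
and $\kappa(c)=w_p$. Hence $\kappa(w_y)=w_p$, and both $\kappa\circ J_y$ and
$J_p\circ\kappa$ send $g_1$ to $1$ and $g_i$ to $p(g_i)$ for $i\ge2$. For the
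second condition take $h=c^{1-t}$.
\eproof

\begin{lemma}\label{prod}
Suppose that $y$ lies over $p$ with twist $d$, and that $z$ lies over $q$ with
twist $e$. Then $y[z]$ lies over $p[q]$ with twist
\[d\cdot\Psi_p(e)\cdot\Psi_{p[q]}(d)^{-1}.\]
\end{lemma}

\bproof
We use lemma \ref{ids} throughout. First,
\[\kappa(w_{y[z]})=\kappa\bigl(w_yJ_y(w_z)w_y^{-1}\bigr)
=w_pJ_p(w_q)w_p^{-1}=w_{p[q]}.\]
The homomorphisms $\kappa\circ J_{y[z]}$ and $J_{p[q]}\circ\kappa$ both send
$w_y$ to $w_p$, and both send $J_y(f)$ to $J_pJ_q\kappa(f)$. These elements
generate $F$, so the two homomorphisms are equal. This is the first condition
of definition \ref{over}.

For the second, let $J_y(g_1)=h^{-1}g_1h$ and $J_z(g_1)=k^{-1}g_1k$, where
$\kappa(h)=dw_p$ and $\kappa(k)=ew_q$. Evaluating
$J_{y[z]}\circ J_y=J_y\circ J_z$ at $g_1$ gives
\[J_{y[z]}(h)^{-1}\,J_{y[z]}(g_1)\,J_{y[z]}(h)
=J_y(k)^{-1}h^{-1}\,g_1\,h\,J_y(k).\]
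So $J_{y[z]}(g_1)=l^{-1}g_1l$ with $l=h\,J_y(k)\,J_{y[z]}(h)^{-1}$. Finally,
\begin{align*}
\kappa(l)&=d\,w_p\cdot J_p(e)\,J_p(w_q)\cdot w_p^{-1}J_{p[q]}(d)^{-1}\\
&=d\cdot\Psi_p(e)\cdot w_{p[q]}\,J_{p[q]}(d)^{-1}\\
&=d\cdot\Psi_p(e)\cdot\Psi_{p[q]}(d)^{-1}\cdot w_{p[q]},
\end{align*}
as required.
\eproof

Twists that lie in $\Lambda$ can be measured additively. The map $N$ in the
next proof is modeled on the reflection cocycle of a Coxeter group.

\begin{lemma}\label{nu}
There is a homomorphism $\nu:\Lambda\to M$ such that $\nu(v^m)=\bar v$ whenever
$v$ is a conjugate of some $g_i$. It satisfies
$\nu\circ\Psi_p=\Psi_p\circ\nu$ for every braid $p$.
\end{lemma}

\bproof
The group $F$ acts on $R$ by conjugation, and hence on $M$, with $\Lambda$
acting trivially. The assignment $g_i\mapsto(\bar g_i,g_i)$ extends to a
homomorphism $f\mapsto(N(f),f)$ from $F$ to $M\rtimes F$. Thus
\[N(ff')=N(f)+f\cdot N(f').\]
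It follows that $N$ is additive on $\Lambda$, and that
$N(flf^{-1})=f\cdot N(l)$ for $l\in\Lambda$. Since $g_i$ fixes $\bar g_i$, we
have $N(g_i^m)=m\bar g_i$. Hence $N(v^m)=m\bar v$ for every conjugate $v$ of a
generator. These $v^m$ generate $\Lambda$, so $\nu=N/m$ is defined on
$\Lambda$. The homomorphisms $\nu\circ\Psi_p$ and $\Psi_p\circ\nu$ agree on each
$v^m$, and so are equal.
\eproof

Now fix braids $p_i$ and integers $n_i$ for $i\in I$. Let $\chi$ and $\pi$ be
the homomorphisms from $\A_I$ to $\langle\B,[\,]\rangle$ given by
\[\chi(x_i)=s(p_i)\,\sigma_1^{2mn_i-1},\qquad\pi(x_i)=p_i.\]
By lemmas \ref{gen} and \ref{prod}, each $\chi(P)$ lies over $\pi(P)$ with a
twist $d_P$ belonging to $\Lambda$. Put $D(P)=-\nu(d_P)$. Then \emph{$D(P)$
depends only on the braid $\chi(P)$}, and
\begin{align}
D(x_i)&=n_i\,\bar w_{p_i},\label{d1}\\
D(PQ)&=D(P)+\Psi_{\pi(P)}D(Q)-\Psi_{\pi(PQ)}D(P).\label{d2}
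\end{align}

Let $M_*$ be the subgroup of $M$ generated by all the $\bar w_q$ with
$q\in\B$. Let $M_p$ be the subgroup generated by those $\bar w_q$ for which
$p\prec q$. Since $\Psi_p(\bar w_q)=\bar w_{p[q]}$, every $D(P)$ lies in $M_*$.
Lemmas \ref{order} and \ref{modm} give the following three facts.
\begin{enumerate}
\item[(a)] If $p\prec q$, then $\bar w_q\in M_p$ and $M_q\subseteq M_p$.
\item[(b)] $\Psi_p(M_*)\subseteq M_p$ and $\Psi_p(M_q)\subseteq M_{p[q]}$.
\item[(c)] The coefficient of $\bar w_p$ in any element of $M_p$ is zero.
\end{enumerate}

The heart of the proof is that $D$ retains the charge of each letter.

\begin{lemma}\label{key}
For each finite sequence $\vec E$ in $\A_I$ there is $C\in M$ with the
following property. If $i\in I$, $a=\pi(\vec Ex_i)$ and $\vec Ex_i\le_LP$, then
\[D(P)\in C+n_i\,\bar w_a+M_a.\]
\end{lemma}

\bproof
We first treat $P=\vec Ex_i$, by induction on the length $k$ of $\vec E$. For
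$k=0$, take $C=0$ and use (\ref{d1}). For $k>0$, let $C'$ be the element
belonging to $(E_2,\ldots,E_k)$. Write $\vec Ex_i=E_1Z$, $e=\pi(E_1)$ and
$z=\pi(Z)$, so that $a=e[z]$. By induction,
$D(Z)\in C'+n_i\bar w_z+M_z$. By (\ref{d2}) and (b),
\begin{align*}
D(E_1Z)&=D(E_1)+\Psi_eD(Z)-\Psi_aD(E_1)\\
&\in D(E_1)+\Psi_eC'+n_i\,\bar w_a+M_a.
\end{align*}
So we may take $C=D(E_1)+\Psi_eC'$, which does not depend on $i$.

It remains to see that the conclusion passes from $P$ to $PQ$ whenever
$\vec Ex_i\le_LP$. By lemma \ref{order}, either $\pi(P)=a$ or
$a\prec\pi(P)$, and in both cases $a\prec\pi(PQ)$. So by (\ref{d2}), (b) and
(a),
\[D(PQ)-D(P)\in M_{\pi(P)}+M_{\pi(PQ)}\subseteq M_a.\]
This completes the proof.
\eproof

\bproof
For the clash proposition, take $I=\Z$, with $p_i=\varepsilon$ and $n_i=i$ for
all $i$. Suppose that $\vec Ex_i\le_LP$ and $\vec Ex_j\le_LQ$, where $i\ne j$.
Since $\pi$ takes the same value on all letters, $\pi(\vec Ex_i)$ and
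$\pi(\vec Ex_j)$ are the same braid $a$. By lemma \ref{key},
\[D(P)-D(Q)\in(i-j)\,\bar w_a+M_a.\]
By (c), the coefficient of $\bar w_a$ in $D(P)-D(Q)$ is $i-j\ne0$. Hence
$D(P)\ne D(Q)$, and so $\chi(P)\ne\chi(Q)$.
\eproof

\section{Freeness over arbitrary braids}

We now let the braids $p_i$ vary. The one further ingredient is Dehornoy's
comparison theorem (\cite{deh:bg}; see also \cite{bd}): for any braids $p$ and
$q$, either $p\prec q$, or $q\prec p$, or $p^{-1}q\in s(\B)$.

\begin{theorem}\label{general}
Let $m\ge2$, let $(p_i)_{i\in I}$ be braids, and let $(n_i)_{i\in I}$ be
nonzero integers. Suppose that $n_i\ne n_j$ whenever $i\ne j$ and
$p_i^{-1}p_j\in s(\B)$. Then the family
\[\bigl(s(p_i)\,\sigma_1^{2mn_i-1}\bigr)_{i\in I}\]
is free.
\end{theorem}

\bproof
By lemma \ref{crit} it is enough to show that $D(P)\ne D(Q)$ when
$\vec Ex_i\le_LP$, $\vec Ex_j\le_LQ$ and $i\ne j$. Put $a=\pi(\vec Ex_i)$,
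$b=\pi(\vec Ex_j)$ and $e_l=\pi(E_l)$. Lemma \ref{key} gives
\[D(P)-D(Q)\in n_i\,\bar w_a-n_j\,\bar w_b+M_a+M_b.\]
After exchanging $P$ and $Q$ if necessary, we are in one of two cases.

\begin{case}
$p_i^{-1}p_j\in s(\B)$.
\end{case}

Then $w_{p_i}=w_{p_j}$. Applying $\Psi_{e_1}\circ\cdots\circ\Psi_{e_k}$ gives
$w_a=w_b$. By (c), applied to both $a$ and $b$, the coefficient of $\bar w_a$ in
$D(P)-D(Q)$ is $n_i-n_j\ne0$.

\begin{case}
$p_i\prec p_j$.
\end{case}

Then $a\prec b$ by lemma \ref{order}. By (a), both $\bar w_b$ and $M_b$ lie in
$M_a$. By (c), the coefficient of $\bar w_a$ in $D(P)-D(Q)$ is $n_i\ne0$.
\eproof

For example, if $p_1,p_2,\ldots$ is any sequence of braids, repetitions
allowed, then the braids $s(p_i)\,\sigma_1^{4i-1}$ are free. A single exponent
also suffices when the $p_i$ lie in distinct cosets of $s(\B)$. Thus the braids
$\sigma_2^{\,j}\sigma_1^3$ ($j\in\Z$) are free.

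\section{Powers of $\sigma_1$ that are not free}

Some restriction on the exponents in theorem \ref{main} is necessary. The first
obstruction below is a case of Dehornoy's absorption property (\cite{deh:sh}).

\begin{theorem}\label{obstr}
Let $S$ be a set of at least two integers. The family $(\sigma_1^k)_{k\in S}$
is not free in either of the following cases:
\begin{enumerate}
\item $S$ contains $0$ or $1$;
\item $S$ contains two consecutive integers.
\end{enumerate}
In particular, theorem \ref{main} fails for $m=1$.
\end{theorem}

\bproof
We use the identities $\sigma_1^l\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2^l$ and
$\sigma_2^l\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1^l$, valid for all $l\in\Z$.

For the first case, $\sigma_1^k[\sigma_1]=\sigma_2\sigma_1$ for every $k$, and
$\sigma_1=\varepsilon[\varepsilon]$. So if $1\in S$ and $k\in S\setminus\{1\}$,
then $\chi$ identifies $x_kx_1$ with $x_1x_1$. If $0\in S$ and
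$k\in S\setminus\{0\}$, it identifies $x_k(x_0x_0)$ with $x_0(x_0x_0)$.

For the second case, let $k,k+1\in S$. Apply (\ref{ld}) with
$p=\sigma_1^k[\sigma_1^l]$ and $q=\sigma_1^{k+1}$. Then
\[b=\sigma_1^k\sigma_2^l\sigma_1\sigma_2=\sigma_1^{k+1}\sigma_2\sigma_1^l.\]
Since $\sigma_1$ commutes with $s^2(r)$, we obtain
\[p[q[r]]=\sigma_1^{k+1}\sigma_2\,s^2(r)\,\sigma_2\sigma_1\,
\sigma_3^{-1}\sigma_2^{-k-1},\]
which does not depend on $l$. So $\chi$ identifies $(x_kx_k)(x_{k+1}x_k)$ with
$(x_kx_{k+1})(x_{k+1}x_k)$.

In each case the two elements of $\A_S$ are distinct, because they have
different values in the free group on the letters, with conjugation as the
left-distributive operation.
\eproof

We do not know whether these are the only obstructions for powers of
$\sigma_1$. In particular we do not know whether the $\sigma_1^k$ with $k$ odd
and $k\ne1$ form a free family. If they do, theorem \ref{obstr} shows that no
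further power of $\sigma_1$ can be added to it. Our proof needs the twists of
the generators to be $m$th powers for a common $m\ge2$, and so it does not
decide even the pair $\sigma_1^{-1},\sigma_1^{-3}$.

\end{document}
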